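# A short proof of Azzam's theorem on wiggly metric spaces, with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzam proved that a compact connected metric space whose geodesic deviation β′ exceeds β in every small ball has Hausdorff dimension at least 1 + cβ². We give a short elementary proof of the stronger bound 1 + β/20000. The linear dependence on β is optimal. The same argument proves the Bishop–Jones theorem in every Hilbert space, without the traveling salesman theorem.

## 1. Introduction

A *continuum* is a nonempty compact connected metric space. For a continuum $(X,d)$, we write $B(x,r)$ for the open ball in $X$ and $\dim X$ for the Hausdorff dimension. Embed $X$ isometrically in $\ell^\infty$. Following Azzam [1], define

$$
\beta'(x,r)=\inf_\gamma\frac{\ell(\gamma)-\|\gamma(0)-\gamma(1)\|+\sup_{z\in B(x,r)}\operatorname{dist}(z,\gamma([0,1]))}{\|\gamma(0)-\gamma(1)\|}.
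$$

Here $\ell(\gamma)$ denotes length. The infimum is over curves $\gamma:[0,1]\to\{y\in\ell^\infty:\|y-x\|<r\}$ with distinct endpoints.

### Previous results

Bishop and Jones [2] proved that a planar continuum whose Jones β-numbers exceed $\beta$ in all small balls has dimension at least $1+c\beta^2$. Their proof uses Jones's traveling salesman theorem [8]. Euclidean extensions were given by David [4] and by Graczyk, Jones and Mihalache [7]. Bishop and Tyson [3] asked for a version in metric spaces, and Azzam supplied it.

**Theorem A** (Azzam [1]). *There is $c_0>0$ with the following property. If $X$ is a continuum, $r_0>0$, and $\beta'(x,r)>\beta>0$ for all $x\in X$ and $0<r<r_0$, then $\dim X\ge 1+c_0\beta^2$.*

The only proof I know of is Azzam's. It constructs nearly round nested cubes, approximates $X$ by a tree, and straightens a tour of that tree scale by scale. It controls the remaining cubes with Schul's geometric martingale [12], and then builds a Frostman measure. The later traveling salesman estimates of David and Schul [5], for doubling metric curves, also use cubes and martingales.

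Azzam remarks that the exponent 2 can perhaps be improved. A different choice of the parameter $n_0$ in his final count appears to give $1+c\beta/\log(1/\beta)$, but not a linear bound.

### What is new

**Theorem 1.** *Under the hypotheses of Theorem A, $\dim X\ge 1+\beta/20000$.*

Straight segments centered at $x$ show that $\beta'(x,r)\le 1/2$. Hence $\beta<1/2$, and Theorem 1 implies Theorem A. Proposition 6 shows that Theorem 1 is sharp up to the constant.

We use the hypothesis only through the following condition.

> **$(W_\theta)$** There is $r_0>0$ such that, for every 1-Lipschitz $f:X\to\mathbb R$, every ball $B(x,r)$ with $0<r<r_0$ contains points $p,q$ with
> $$d(p,q)>|f(p)-f(q)|+\theta r .$$

**Theorem 2.** *If a continuum $X$ satisfies $(W_\theta)$ with $0<\theta\le1$, then $\mathcal H^s(X)>0$ for $s=1+\theta/3200$.*

The proof of Theorem 2 has one geometric step, carried out at a single location and scale. We define sets called blocks, and show that a block of width $w$ contains at most four separated blocks of total width $(1+c\theta)w$. The gain in dimension is linear in $\theta$ because the number of pieces does not depend on $\theta$. No nets, cubes, approximating trees, martingales or sums of β-numbers are needed.

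Sections 2–4 contain the whole proof of Theorems 1 and 2. The only result quoted is the cut wire theorem of general topology. Section 5 contains complements.

Some ingredients have precedents. Measuring flatness by almost isometric maps into Euclidean space appears in David and Toro [6]. Lemma 3 uses McShane's extension formula [9]. The two cases of Lemma 5 echo the distinction in [11, 12, 1] between a bent arc and a flat arc with another piece nearby. Section 4 is a covering form of the usual mass distribution argument.

## 2. From curves to Lipschitz functions

**Lemma 3.** *Under the hypotheses of Theorem A, $X$ satisfies $(W_{\beta/6})$.*

*Proof.* A one-point space has $\beta'=0$, so $\operatorname{diam}X>0$. We may assume $r_0\le\frac12\operatorname{diam}X$. Let $S=B(x,r)$ with $r<r_0$. Since $X$ is connected, $\operatorname{diam}S\ge r$. Put $\eta=\beta r/6$, and suppose for a contradiction that some function $f$ satisfies

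$$
|f(p)-f(q)|\le d(p,q)\le|f(p)-f(q)|+\eta\qquad\text{for all }p,q\in S. \tag{1}
$$

We construct an approximate inverse of $f$. Writing $p=(p_n)\in\ell^\infty$, set

$$
\sigma_n(t)=\inf_{p\in S}\big(p_n+|t-f(p)|\big),\qquad t\in\mathbb R .
$$

Each $\sigma_n$ is 1-Lipschitz, and (1) gives $q_n-\eta\le\sigma_n(f(q))\le q_n$ for $q\in S$.

Let $\gamma_n(t)$ be the point of $J_n=[x_n-r+\eta,\;x_n+r-\eta]$ nearest to $\sigma_n(t)$. For $q\in S$, the interval $[q_n-\eta,q_n+\eta]$ contains $\sigma_n(f(q))$ and meets $J_n$, so it contains $\gamma_n(f(q))$. Thus $\gamma=(\gamma_n)$ is a 1-Lipschitz map from $\mathbb R$ into $\{y\in\ell^\infty:\|y-x\|<r\}$, and

$$
\|\gamma(f(q))-q\|\le\eta\qquad\text{for all }q\in S. \tag{2}
$$

Let $a=\inf_S f$ and $b=\sup_S f$. By (1), $b-a\ge r-\eta$. By (1) and (2),
$$\|\gamma(f(p))-\gamma(f(q))\|\ge|f(p)-f(q)|-2\eta\qquad\text{for } p,q\in S.$$
Letting $f(p)\to a$ and $f(q)\to b$ gives $\|\gamma(a)-\gamma(b)\|\ge b-a-2\eta\ge r-3\eta$.

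The curve $\gamma|_{[a,b]}$ has length at most $b-a$ and passes within $\eta$ of every point of $S$. Therefore

$$
\beta'(x,r)\le\frac{2\eta+\eta}{r-3\eta}=\frac{\beta}{2-\beta}<\beta,
$$

a contradiction. ∎

## 3. Splitting a block

We need one standard topological fact.

**Lemma 4.** *Let $K$ be a continuum and $f:K\to\mathbb R$ continuous. If $a<b$ and $[a,b]\subset f(K)$, then $f(L)=[a,b]$ for some continuum $L\subset K$.*

*Proof.* The cut wire theorem [10, Theorem 5.2] states the following. If $P,Q$ are closed subsets of a compact metric space $Z$, and no component of $Z$ meets both, then $Z$ is the disjoint union of two closed sets $Z_P\supset P$ and $Z_Q\supset Q$.

Take $Z=f^{-1}[a,b]$, $P=f^{-1}(a)$ and $Q=f^{-1}(b)$. No such partition exists, since $Z_P\cup\{f\le a\}$ and $Z_Q\cup\{f\ge b\}$ would disconnect $K$. So some component $L$ of $Z$ meets both $P$ and $Q$, and then $f(L)=[a,b]$. ∎

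For $K\subset X$, write $N(K,\rho)=\{x\in X:\operatorname{dist}(x,K)<\rho\}$.

**Definition.** A *block of width* $w>0$ is a set

$$
U(K,f,w)=N(K,w/4)\cap\{0<f<w\},
$$

where $K\subset X$ is a continuum, $f:X\to\mathbb R$ is 1-Lipschitz, and $f(K)\supset[0,w]$.

Blocks are nonempty. Since $K$ is connected, the condition $f(K)\supset[0,w]$ holds as soon as $K$ contains a point where $f\le0$ and a point where $f\ge w$.

**Lemma 5.** *Let $X$ be a continuum satisfying $(W_\theta)$ with $0<\theta\le1$, and put $\delta=\theta/1600$. Every block of width $w<r_0$ contains three or four blocks such that*

- *their mutual distances are at least $\delta w$;*
- *each has width at most $3w/4$;*
- *their widths add up to $(1+\delta)w$.*

*Proof.* Let the block be $U=U(K,f,w)$, and put $\varepsilon=\delta w\le w/1600$. It suffices to prove the following.

> **(∗)** There are numbers $w/4\le u\le v\le 3w/4$ such that $U\cap\{u\le f\le v\}$ contains either one block, or two blocks at distance at least $\varepsilon$, of total width $v-u+3\varepsilon$.

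Indeed, given (∗), we add the two blocks

$$
U(K,\,f,\,u-\varepsilon)\qquad\text{and}\qquad U(K,\;f-v-\varepsilon,\;w-v-\varepsilon).
$$

They lie in $U\cap\{f<u-\varepsilon\}$ and $U\cap\{f>v+\varepsilon\}$ respectively. Since $f$ is 1-Lipschitz, all the blocks are then at least $\varepsilon$ apart. Their widths are at most $3w/4$ and add up to $w+\varepsilon$.

To prove (∗), choose $x_0\in K$ with $f(x_0)=w/2$. Since $\theta w/8=200\varepsilon$, condition $(W_\theta)$ gives $p,q\in B(x_0,w/8)$ with

$$
\tfrac38w<f(p)\le f(q)<\tfrac58w,\qquad d(p,q)>f(q)-f(p)+200\varepsilon. \tag{3}
$$

Put $V=N(K,w/8)$, so that $p,q\in V$, and set

$$
E=V\cap\{f\le f(p)\},\qquad F=V\cap\{f\ge f(q)\},\qquad h=f(q)-f(p)+3\varepsilon .
$$

Note that $h<w/2$ and that $K$ meets both $E$ and $F$.

**Case 1: $\operatorname{dist}(E,F)\ge h$.** Here we gain width by changing the function.

The function $g=\operatorname{dist}(\cdot,E)$ vanishes on $E$ and is at least $h$ on $F$. So $U(K,g,h)$ is a block, and it misses $E\cup F$. It lies in $V$ because $h/4<w/8$. Hence it lies in $V\cap\{f(p)<f<f(q)\}\subset U$. Thus (∗) holds with $u=f(p)$ and $v=f(q)$.

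**Case 2: $d(p',q')<h$ for some $p'\in E$ and $q'\in F$.** Here we fit two blocks side by side.

Since $f(q')-f(p')<h$, the nonnegative numbers $f(p)-f(p')$ and $f(q')-f(q)$ have sum less than $3\varepsilon$. By (3) and the triangle inequality, $d(p,p')+d(q,q')>197\varepsilon$. So one of the pairs $(p,p')$ and $(q,q')$, which we call $(y,y')$, satisfies

$$
y,y'\in V,\qquad d(y,y')>80\varepsilon,\qquad|f(y)-f(y')|<3\varepsilon .
$$

Put $t=f(y)$, $u=t-18\varepsilon$ and $v=t+18\varepsilon$. By (3), $[u,v]\subset[w/4,3w/4]$.

Lemma 4 gives a continuum $L\subset K$ with $f(L)=[t-12\varepsilon,\,t+12\varepsilon]$. Choose $a\in L$ with $f(a)=t-12\varepsilon$. Since $f$ is 1-Lipschitz, $L$ contains a point at distance at least $24\varepsilon$ from $a$. Also, one of $y,y'$, which we call $z$, satisfies $d(a,z)>40\varepsilon$. So we have two blocks

$$
\begin{aligned}
U(L,\,d(a,\cdot),\,24\varepsilon)&\subset B(a,24\varepsilon)\cap N(L,6\varepsilon),\\
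U(X,\,d(z,\cdot),\,15\varepsilon)&\subset B(z,15\varepsilon).
\end{aligned}
$$

Both lie in $N(K,w/4)$, because $L\subset K$, $z\in V$ and $15\varepsilon<w/8$. Both lie in $\{|f-t|\le18\varepsilon\}$, because $|f-t|\le12\varepsilon$ on $L$ and $|f(z)-t|<3\varepsilon$. Hence both lie in $U\cap\{u\le f\le v\}$.

Their distance is at least $(40-24-15)\varepsilon=\varepsilon$, and their total width is $39\varepsilon=v-u+3\varepsilon$. This proves (∗). ∎

## 4. Proof of the theorems

*Proof of Theorem 2.* Let $\delta=\theta/1600$, so that $s=1+\delta/2$. Lemma 5 produces at most four blocks. By convexity, their widths $w_i$ satisfy

$$
\sum_i w_i^s\ \ge\ 4^{1-s}\Big(\sum_i w_i\Big)^s\ \ge\ 2^{-\delta}(1+\delta)\,w^s\ \ge\ w^s, \tag{4}
$$

where we used $2^\delta\le1+\delta$ for $0\le\delta\le1$.

Let $\mathcal A$ be a finite cover of $X$ by nonempty open sets. By $(W_\theta)$, each of them has positive diameter. We claim that every block $U$ of width $w<r_0$ satisfies

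$$
\sum_{A\in\mathcal A,\ A\cap U\ne\emptyset}(\operatorname{diam}A)^s\ \ge\ (\delta w)^s. \tag{5}
$$

Suppose (5) fails for $U$. Then every $A$ that meets $U$ has diameter less than $\delta w$, so it meets at most one of the blocks given by Lemma 5. If (5) held for each of those blocks, summing and using (4) would give (5) for $U$. So (5) fails for a block of width at most $3w/4$.

Repeating this, we find that (5) fails for blocks of arbitrarily small width. That is impossible, because the left side of (5) is always at least $\min_{A\in\mathcal A}(\operatorname{diam}A)^s>0$. The claim follows.

Now fix distinct points $x,y\in X$ and a number $0<w<\min\{r_0,d(x,y)\}$. Applying (5) to the block $U(X,d(x,\cdot),w)$ gives $\sum_{A\in\mathcal A}(\operatorname{diam}A)^s\ge(\delta w)^s$ for every finite open cover $\mathcal A$. Hausdorff measure can be computed with open covers, and $X$ is compact. Hence $\mathcal H^s(X)\ge(\delta w)^s>0$. ∎

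*Proof of Theorem 1.* Lemma 3 and Theorem 2 give $\dim X\ge1+\beta/19200$. ∎

## 5. Complements

### The exponent is sharp

**Proposition 6.** *For each $0<\beta\le1/36$ there is a continuum $X$ with $\dim X=1+36\beta$ such that $\beta'(x,r)>\beta$ for all $x\in X$ and $0<r<1/2$.*

*Proof.* Let $s=1+36\beta\le2$, and let $X=[0,1]$ with the metric $d(x,y)=|x-y|^{1/s}$. Then $\dim X=s$.

Let $0<\rho<r<1/2$. For a suitable choice of sign, $B(x,r)$ contains the points $x$, $x\pm\rho^s/2$ and $x\pm\rho^s$. Their mutual distances are $2^{-1/s}\rho$, $2^{-1/s}\rho$ and $\rho$. However we label them $p_1,p_2,p_3$, we have

$$
d(p_1,p_2)+d(p_2,p_3)-d(p_1,p_3)\ge(2^{1-1/s}-1)\rho. \tag{6}
$$

Embed $X$ in $\ell^\infty$, and let $\gamma$ be a curve as in the definition of $\beta'(x,r)$. Write the numerator in that definition as $e+h$, where $e=\ell(\gamma)-\|\gamma(0)-\gamma(1)\|$. Label the three points so that $\|p_i-\gamma(t_i)\|\le h$ for some $t_1\le t_2\le t_3$. By the triangle inequality,

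$$
\|\gamma(t_1)-\gamma(t_2)\|+\|\gamma(t_2)-\gamma(t_3)\|-\|\gamma(t_1)-\gamma(t_3)\|\le e .
$$

So the left side of (6) is at most $e+6h\le6(e+h)$. Since $\|\gamma(0)-\gamma(1)\|\le2r$, letting $\rho\to r$ gives

$$
\beta'(x,r)\ge\frac{2^{1-1/s}-1}{12}\ge\frac{(s-1)\log2}{24}>\beta. \qquad ∎
$$

### The Bishop–Jones theorem

For $X$ in a Hilbert space, Jones's number is
$$\beta_X(x,r)=\frac1r\,\inf_\Lambda\ \sup_{z\in B(x,r)}\operatorname{dist}(z,\Lambda),$$
where $\Lambda$ ranges over lines. In the plane, the next statement is the theorem of [2] with an explicit constant.

**Corollary 7.** *Let $X$ be a continuum in a Hilbert space, with $\beta_X(x,r)>\beta>0$ for all $x\in X$ and $0<r<r_0$. Then $\dim X\ge1+\beta^2/9600$.*

*Proof.* A line through $x$ shows that $\beta<1$. By Theorem 2, it suffices to verify $(W_\theta)$ with $\theta=\beta^2/3$.

Suppose that a 1-Lipschitz $f$ satisfies (1) on $S=B(x,r)$, with $r<r_0$ and $\eta=\theta r$. Then (1) also holds on the compact set $\overline S$. Let $a$ and $b$ minimize and maximize $f$ on $\overline S$, and put $D=d(a,b)\le2r$. Let $\Lambda$ be a line through $a$ and $b$.

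If $z\in S$ has distance $h$ from $\Lambda$, then Euclidean geometry and (1) give

$$
\sqrt{D^2+4h^2}\le d(a,z)+d(z,b)\le f(b)-f(a)+2\eta\le D+2\eta .
$$

Hence $h^2\le D\eta+\eta^2\le3\theta r^2=\beta^2r^2$. So $\beta_X(x,r)\le\beta$, a contradiction. ∎

### The Bishop–Tyson numbers

The question of Bishop and Tyson, as formulated in [1], concerns

$$
\hat\beta(x,r)=\inf\frac{\sum_{i=1}^n d(y_{i-1},y_i)-d(y_0,y_n)+\sup_{z\in B(x,r)}\min_i d(z,y_i)}{d(y_0,y_n)} .
$$

The infimum is over finite sequences $y_0,\dots,y_n\in B(x,r)$ with $y_0\ne y_n$. For these numbers, Azzam deduces the bound $1+\kappa\beta^4$ from Theorem A. Theorem 2 improves the exponent to 2. We do not claim that this exponent is optimal.

**Corollary 8.** *Let $X$ be a continuum with more than one point, with $\hat\beta(x,r)>\beta>0$ for all $x\in X$ and $0<r<r_0$. Then $\dim X\ge1+\beta^2/204800$.*

*Proof.* We may assume $r_0\le\frac12\operatorname{diam}X$. Two-point sequences with $y_1=x$ and $d(y_0,x)\to r$ show that $\beta<1$. Put $\lambda=\beta/8$. By Theorem 2, it suffices to verify $(W_{\lambda^2})$.

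Suppose that (1) holds on $S=B(x,r)$, with $r<r_0$ and $\eta=\lambda^2r$. Choose $y_0,\dots,y_n\in S$ so that $f(y_0)<\dots<f(y_n)$ is a maximal $\lambda r$-separated subset of $f(S)$. Then $n\le2/\lambda$, so (1) gives

$$
\sum_{i=1}^n d(y_{i-1},y_i)-d(y_0,y_n)\le n\eta\le2\lambda r .
$$

Every point of $S$ is within $\lambda r+\eta\le2\lambda r$ of some $y_i$. Since $\operatorname{diam}S\ge r$, we also have
$$d(y_0,y_n)\ge f(y_n)-f(y_0)\ge r-\eta-2\lambda r\ge r/2.$$
Thus $\hat\beta(x,r)\le8\lambda=\beta$, a contradiction. ∎
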